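# Sound in a 1D optical lattice: exact bounds and monotonic dependence on the lattice depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gross-Pitaevskii ground state in a one-dimensional optical lattice without expanding in the depth or in the coupling. We prove that the velocity of sound is a strictly decreasing function of the lattice depth, at every depth, whenever the interaction parameter $gn$ does not exceed half the recoil energy $E_R$. For arbitrary repulsion we prove that sound is slower than in the uniform gas, and that its velocity decreases once the depth exceeds a constant times $(gn)^4/E_R^3$. We also bound the compressibility by an explicit function of the effective mass, and show that the effective mass always grows with the depth and falls with the interaction.

## I. Introduction

An optical lattice acts on the sound of a condensate in two opposite ways. It concentrates the atoms in the wells, which stiffens the gas, and it hinders their flow. For a gas of mean density $n$ and coupling constant $g>0$ in the potential $sE_R\sin^2(\pi z/d)$, the two effects compete in the formula

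$$c^2=\frac{1}{\kappa m^*},\qquad \kappa^{-1}=n\frac{\partial\mu}{\partial n}.\tag{1}$$

Here $\kappa$ is the compressibility, $m^*$ is the effective mass at the bottom of the lowest Bloch band, and $E_R=\hbar^2\pi^2/2md^2$. Without the lattice, $c=c_0=\sqrt{gn/m}$.

Krämer, Menotti, Pitaevskii and Stringari [1] computed these quantities numerically and found that $c$ decreases with $s$ for $gn/E_R=0.02$, $0.1$ and $0.5$. Taylor and Zaremba [2] derived Eq. (1) from the Bogoliubov equations. Extending Ref. [3], they obtained for shallow lattices

$$\frac{c}{c_0}\simeq1-\frac{(gn/E_R)\,s^2}{128\,(1+gn/2E_R)^3}.\tag{2}$$

Liang *et al.* [4] treated the shallow and tight binding limits analytically and the intermediate depths numerically.

The outcome of the competition is delicate. The correction in Eq. (2) vanishes as $gn\to0$, and sound can speed up in 2D and 3D lattices [4,5] and in 1D superlattices [6]. For the sinusoidal 1D lattice we know of no proof of the decrease at intermediate depths, for any coupling.

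Our aim is to prove the following statements within Gross-Pitaevskii theory. Derivatives with respect to $s$ are taken at fixed $gn$.

- For all $s>0$ and $gn>0$,

$$\frac{\partial m^*}{\partial s}>0,\qquad \frac{\partial m^*}{\partial (gn)}<0.\tag{3}$$

- For all $s>0$ and $gn>0$, define $A>0$ by $I_0(A)^2=m^*/m$, where $I_0$ is the modified Bessel function. Then

$$1<\frac{\kappa^{-1}}{gn}<\frac{I_0(2A)}{I_0(A)^2},\qquad \frac{m}{m^*}<\frac{c^2}{c_0^2}<\frac{I_0(2A)}{I_0(A)^4}<1.\tag{4}$$

- For all $s>0$ and $0<gn\le E_R/2$,

$$\frac{\partial c}{\partial s}<0.\tag{5}$$

For larger $gn$, inequality (5) holds when $s\ge C(gn/E_R)^4$, where $C$ is an absolute constant.

Result (5) covers, at every depth, the three couplings for which $c$ was computed in Ref. [1]. We do not prove it at intermediate depths when $gn>E_R/2$.

In Sect. II we express $\kappa$ and $m^*$ through the density profile and prove (3). In Sect. III we show that the logarithm of the density is concave in $\cos(2\pi z/d)$, and deduce (4) for a whole class of lattices. Sect. IV contains the proof of (5).

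## II. Compressibility and effective mass

We set $x=2\pi z/d$, measure energies in units of $4E_R$, and absorb $g$ into the order parameter. Up to a constant shift of the potential, the ground state obeys

$$-\psi''+V\psi+\psi^3=\mu\psi,\qquad V=-\lambda y,\qquad y=\cos x,\qquad \langle\psi^2\rangle=\nu,\tag{6}$$

with $\lambda=s/8$ and $\nu=gn/4E_R$. It is unique, positive, even and $2\pi$-periodic, so we work on $0\le x\le\pi$ and put $\langle f\rangle=\pi^{-1}\int_0^\pi f\,dx$. Smooth even periodic functions of $x$ are smooth functions of $y\in[-1,1]$. Primes denote $x$-derivatives and subscripts denote derivatives in other variables. We write

$$\rho=\psi^2,\qquad W=\ln\rho,\qquad M_j=\langle\rho^j\rangle,\qquad \langle f\rangle_j=\langle\rho^jf\rangle/M_j .$$

The linearization of (6) in the variable $W$ is governed by the positive operator

$$Lf=-\rho^{-1}(\rho f')'+2\rho f.\tag{7}$$

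The ground state therefore depends smoothly on the parameters. Let $u=\partial W/\partial\mu$ at fixed $\lambda$, and $v=\partial W/\partial\lambda$ at fixed $\nu$. Differentiating (6) gives

$$LW'=-2V',\qquad Lu=2,\qquad Lv=2(y+\partial_\lambda\mu).\tag{8}$$

Since $V'\ge0$ and $W'$ vanishes at both ends, the maximum principle and Hopf's boundary lemma give $W_y>0$ on $[-1,1]$. In particular $\rho$ is strictly decreasing in $x$.

Put $h=\partial\rho/\partial\mu=\rho u$ and $\chi=\langle h\rangle$, so that $\kappa^{-1}/gn=1/\chi$. The equation $Lu=2$ and its integrals against $\rho$ and $\rho u$ read

$$(\rho u')'=2\rho(h-1),\qquad \langle\rho h\rangle=M_1,\qquad \chi=\langle h^2\rangle+\tfrac12\langle\rho u'^2\rangle .\tag{9}$$

Moreover $u$ is the unique maximizer in

$$\chi=\max_f\big\langle 2\rho f-\rho^2f^2-\tfrac12\rho f'^2\big\rangle .\tag{10}$$

The function $u$ is not constant. The inequality $2\rho f-\rho^2f^2\le1$ and the best constant trial function then give

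$$1<\kappa^{-1}/gn<M_2/M_1^2.\tag{11}$$

In a Bloch state the current is uniform, so the phase gradient is proportional to $1/\rho$. To second order in the quasimomentum its kinetic energy can be evaluated with the ground state density. This yields

$$\frac{m^*}{m}=M_1M_{-1},\qquad \frac{c_0^2}{c^2}=\chi M_1M_{-1}.\tag{12}$$

The first relation is Leggett's expression [7]. It is known to be exact in the present setting and has been tested experimentally [8].

We shall repeatedly use a form of Sturm's oscillation principle. We say that a function shows the pattern $(+,-)$, $(+,-,+)$, etc., if it takes these strict signs at some increasing sequence of points.

*Sign rule. Every alternating pattern shown on $[0,\pi]$ by a smooth even periodic function $f$ is also shown by $Lf$.*

To see this, take on each interval of constant sign the point where $|f|$ is largest. There $f'=0$ and $ff''\le0$, so $Lf$ has the sign of $f$.

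For any constant $a$, the function $L(u-a)=2-2a\rho$ does not show $(+,-)$. Hence $u$ is increasing in $x$. It is strictly increasing because $\rho$ is not constant on any interval. It follows that

$$\partial_\mu\ln(M_1M_{-1})=\langle u\rangle_1-\langle u\rangle_{-1}<0 .$$

Since $\partial\nu/\partial\mu=\chi>0$, this is the second inequality in (3).

For $a\ge0$ the function $L(v+a)$ is strictly decreasing in $x$. Hence $v+a$ does not show $(-,+)$ and does not vanish on an interval. As $\langle\rho v\rangle=0$, the function $v$ passes from positive to negative values at some point $x_0$, and

$$\partial_\lambda M_{-1}=-\big\langle\rho v\,[\rho^{-2}-\rho(x_0)^{-2}]\big\rangle>0 .$$

This proves the first inequality in (3). It also shows that $a=-\langle v\rangle_{-1}$ is positive, so the same sign property gives

$$\Phi(x)\equiv\int_0^x\frac{v-\langle v\rangle_{-1}}{\rho}\,dx'>0\quad(0<x<\pi),\qquad \Phi(\pi)=0.\tag{13}$$

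## III. Density profile and bounds on the velocity of sound

In this section $V$ may be any smooth nonconstant function of $y$ with $V_y\le0$ and $V_{yy}\ge0$. The inequality $W_y>0$ and Eqs. (9)–(12) remain valid for such potentials.

### A. Concavity

In the variable $y$, Eq. (6) becomes

$$-(1-y^2)\big(W_{yy}+\tfrac12W_y^2\big)+yW_y+2V+2\rho=2\mu .$$

Two derivatives give, for $Q=W_{yy}$,

$$-(1-y^2)(Q_{yy}+W_yQ_y+Q^2)+5yQ_y+(4+4yW_y+2\rho)Q=-2V_{yy}-(1+2\rho)W_y^2 .\tag{14}$$

We use the continuity method familiar from convexity problems for elliptic equations [9]. For a weak sinusoidal lattice, the term of order $\lambda^j$ in $W$ is a polynomial of degree $j$ in $y$. One finds $W_y=2\lambda/(1+2\nu)+O(\lambda^2)$, and (14) gives

$$Q=-\frac{1+2\nu}{4+2\nu}\,W_y^2+O(\lambda^3)<0 .$$

Now deform this weak lattice linearly into $V$ at fixed $\nu$. Suppose that $\max Q$ reaches zero along the way. At the maximum, whether interior or at $y=\pm1$, we have

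$$Q=0,\qquad (1-y^2)Q_y=0,\qquad (1-y^2)Q_{yy}\le0,\qquad yQ_y\ge0 .$$

The left side of (14) is then nonnegative while the right side is negative, which is impossible. Hence

$$W_{yy}<0\quad\text{on }[-1,1].\tag{15}$$

### B. Moments of the density

We compare $\rho$ with a profile $\tilde\rho\propto e^{Ay}$, $A>0$, following the crossing method of Karlin and Novikoff [10]. Suppose that the two profiles have equal moments of two nonzero orders $i<j$.

Let $\Sigma(t)$ be the fraction of the cell where $\rho>t$, minus the fraction where $\tilde\rho>t$. Then

$$M_k-\tilde M_k=k\int_0^\infty t^{k-1}\Sigma(t)\,dt .$$

By (15), the set where $\rho>\tilde\rho$ is an interval, and it is nonempty because two moments agree. Both profiles are monotone, so $\Sigma$ is positive precisely on an interval $(t_1,t_2)$.

For $k$ outside $[i,j]$, choose $a,b$ so that $t^k-at^i-bt^j$ vanishes at $t_1$ and $t_2$. By Descartes' rule of signs, this function is negative between the two points and positive outside. Integrating it against $\Sigma/t$ gives

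$$(M_k-\tilde M_k)/k<0\qquad(k\notin[i,j],\ k\ne0).\tag{16}$$

First match $M_{-1}$ and $M_1$. By (12) this means $I_0(A)^2=m^*/m$, and (16) gives

$$M_2/M_1^2<I_0(2A)/I_0(A)^2 .$$

Furthermore $I_0(A)=\prod_k(1+A^2/j_{0,k}^2)$, where $j_{0,k}$ are the positive zeros of $J_0$. Since $1+4t<(1+t)^4$ for $t>0$, we have $I_0(2A)<I_0(A)^4$. Together with (11) and (12), **this proves (4)**.

For later use we introduce

$$\bar\rho=\frac{M_2}{M_1},\qquad r=\frac{\rho}{\bar\rho},\qquad S=\langle r\rangle_2-1=\frac{M_1M_3}{M_2^2}-1,\qquad \ell=\langle r\rangle_{-1}=\frac{M_1}{M_2M_{-1}} .$$

Thus $\langle r\rangle_1=1$, $S>0$ and $0<\ell<1$. We claim that

$$S<\tfrac14(1-\ell^2),\qquad r\le2 .\tag{17}$$

For the first inequality we match $M_1$ and $M_2$. This is possible because $I_0(2A)/I_0(A)^2$ runs from $1$ to infinity. Then (16) gives

$$S<\frac{I_0(3A)I_0(A)}{I_0(2A)^2}-1,\qquad \ell<\frac1{I_0(2A)} .$$

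It remains to check that $4I_0(3A)I_0(A)\le5I_0(2A)^2-1$. The coefficients of $(A/2)^{2k}/k!^2$ in $I_0(3A)I_0(A)$ and in $I_0(2A)^2$ are, respectively,

$$a_k=\sum_i\binom ki^29^i=8^kP_k(5/4),\qquad b_k=4^k\binom{2k}{k},$$

where $P_k$ is the Legendre polynomial. Its recurrence reads $(k+1)a_{k+1}=10(2k+1)a_k-64k\,a_{k-1}$. Therefore, if $a_k/a_{k-1}\le32k/(2k+1)$, then

$$\frac{a_{k+1}}{a_k}\le\frac{8(2k+1)}{k+1}=\frac{b_{k+1}}{b_k}\le\frac{32(k+1)}{2k+3}.$$

The hypothesis holds for $k=1$. By induction $a_k/b_k\le a_1/b_1=5/4$ for all $k\ge1$. Since $a_0=b_0=1$, the required inequality follows.

For the second inequality in (17), note that $(1+\cos x)/2\le\cos(x/2)$. Concavity and monotonicity of $W$ then give $\rho(0)\rho(x)\le\rho(x/2)^2$. Averaging over $x$ yields $\rho(0)M_1\le2M_2$.

### C. Role of the shape of the lattice

The sinusoid lies on the boundary of the class just treated. Consider $V=-\lambda(\cos x+\beta\cos2x)$. For $-1/4\le\beta\le0$ the bounds (4) hold at all depths and couplings.

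For any $\beta$, the ratio $c^2/c_0^2$ tends to $M_2/(M_1^3M_{-1})$ as $\nu\to0$ [1,2]. In the logarithm of this expression the first two cumulants of $W$ cancel, and the third has coefficient one. With $W=\text{const}+2\lambda\cos x+\frac12\beta\lambda\cos2x+O(\lambda^2)$ we find

$$\lim_{\nu\to0}\ln(c^2/c_0^2)=\tfrac32\beta\lambda^3+O(\lambda^4).$$

Thus the enhancement of sound in superlattices, reported in Ref. [6], occurs for arbitrarily small $\beta>0$ at sufficiently small depth and coupling.

## IV. Dependence of the velocity of sound on the lattice depth

We return to $V=-\lambda y$. We first write $\partial c/\partial\lambda$ as an integral of a kernel against the positive weight $\Phi$. We then bound the kernel by a linear function of the density, and reduce the sign of the integral to (17).

### A. An exact expression for the derivative

By (12), $-2\partial_\lambda\ln c=\partial_\lambda\ln(\chi M_{-1})$. In differentiating (10) we may keep the maximizer fixed, so

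$$\partial_\lambda\chi=\big\langle v\,[2h(1-h)-\tfrac12\rho u'^2]\big\rangle=\langle v\Psi/\rho\rangle ,$$

where

$$\Psi=\frac{\langle h^2\rangle}{M_1}\rho^2+2\rho h(1-h)-\tfrac12(\rho u')^2 .$$

The first term of $\Psi$ does not contribute here, because $\langle\rho v\rangle=0$. It is included so that, by (9), $\langle\Psi/\rho\rangle=\chi$. Since $\partial_\lambda\ln M_{-1}=-\langle v\rangle_{-1}$, we obtain

$$-2\chi\,\partial_\lambda\ln c=\langle\Phi'\Psi\rangle=-\langle\Phi\Psi'\rangle .$$

We evaluate $\Psi'$ using $(\rho u')'=2\rho(h-1)$ and $\rho u'=h'-hW'$. The terms proportional to $\rho'h(1-h)$ cancel, leaving

$$\Psi'=\rho\,\big[2\langle h^2\rangle\rho'/M_1-(6h-4)h'\big].$$

As $r$ is monotone in $x$, we may regard $h$ as a function of $r$. Then

$$-2\chi\,\partial_\lambda\ln c=\bar\rho\,\big\langle\Phi\,r|r'|\,K\big\rangle,\qquad K=\frac{2\langle h^2\rangle M_2}{M_1^2}-(6h-4)h_r .\tag{18}$$

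This identity holds at all depths and couplings. For $\lambda\to0$ one has $h_r\to1/(1+2\nu)$, and it reproduces Eq. (2). The Cauchy–Schwarz inequality applied to $\langle\rho h\rangle=M_1$ gives

$$K\ge2-(6h-4)h_r .\tag{19}$$

### B. Two conditions on the ground state

Define

$$U=h/r=\bar\rho u,\qquad Z=h-rh_r=-r^2U_r=\rho u'/|W'|\ge0,\qquad \zeta=Z(r=1).$$

In Sects. IV C and IV D we shall derive (5) from the two conditions

$$\rho_{yy}>0\ \text{ and }\ \rho_y<\lambda\quad\text{on }[-1,1],\tag{20}$$

$$\zeta\le2/5 .\tag{21}$$

Here we verify them for $gn\le E_R/2$, that is, for $\nu\le1/8$.

Write $\sigma=\rho_y>0$, $\tau=\rho_{yy}$, and

$$T=\mu+\lambda y-\rho=-\psi''/\psi,\qquad \Pi=-\tfrac12\rho W''=\psi'^2+T\rho .$$

Equation (6) implies

$$(\psi'^2)_y=-T\sigma,\qquad \Pi_y=\rho(\lambda-\sigma),\qquad \Pi(\pm1)=\pm\tfrac12\sigma(\pm1).\tag{22}$$

Integrating the second relation over $y$ gives

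$$\sigma(1)<2\lambda J,\qquad J\equiv\int_0^\pi\rho\sin x\,dx\le\pi\nu .\tag{23}$$

Differentiating $\rho''=2\psi'^2-2T\rho$ twice with respect to $y$ gives

$$-(1-y^2)\tau_{yy}+5y\tau_y+(4+2\rho-4T)\tau=6\sigma(\lambda-\sigma).\tag{24}$$

For small $\lambda$ we have $\sigma=2\nu\lambda/(1+2\nu)+O(\lambda^2)$ and $\tau=6\sigma(\lambda-\sigma)/(4+2\nu)+O(\lambda^3)$, so (20) holds.

Condition (20) persists along any path of parameters on which $J\le1/2$. Indeed, as long as $\tau\ge0$, Eq. (23) gives $\sigma\le\sigma(1)<\lambda$, so the right side of (24) is positive. If $\min\tau$ reached zero, the left side would be nonpositive at the minimum, which is impossible. For $\nu\le1/8$ we have $J\le\pi/8<1/2$ at all depths, and (20) follows.

To estimate $\zeta$, let $x_1$ be the point where $r=1$, and put $y_1=\cos x_1$ and $B=W_y(y_1)$. Let $w$ be the fraction of atoms in $[0,x_1]$. Let $a_+$ be the mean of $r-1$ on $[0,x_1]$ and $a_-$ the mean of $1-r$ on $[x_1,\pi]$, both with weight $\rho$. Since $\langle r\rangle_1=1$,

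$$wa_+=(1-w)a_-\le\tfrac12\sqrt{a_+a_-}\,.$$

The function $\rho(h-r)=\rho r(U-1)$ has zero integral, and $U$ increases with $x$. Its integral over $[0,x_1]$ is therefore nonpositive. Integrating the first equation in (9) up to $x_1$, we obtain

$$\zeta B\sin x_1=2\int_0^{x_1}\rho(h-1)\,dx\le2\pi\nu\,wa_+ .\tag{25}$$

From $r_{\max}\le2$ and (15),

$$a_+\le r_{\max}-1\le\frac{\ln r_{\max}}{\ln2}\le\tfrac32B(1-y_1).\tag{26}$$

Convexity of $\rho$ in $y$ gives $1-r\le B(y_1-y)$. The right side increases with $x$ while $\rho$ decreases, so its weighted mean is at most its unweighted mean:

$$a_-\le B\Big(y_1+\frac{\sin x_1}{\pi-x_1}\Big)\le\tfrac23B(1+y_1).$$

The last step is the classical inequality $\sin\xi/\xi\le(2+\cos\xi)/3$. Hence $wa_+\le\frac12B\sin x_1$, and (25) gives $\zeta\le\pi\nu\le\pi/8<2/5$. This proves (21).

### C. Shape of the response functions

We now assume (20) and (21), and derive three properties of $u$, $v$ and $h$.

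For any constant $\rho_0$, let

$$F=L(\rho-\rho_0)=2\rho(\mu+\lambda y-\rho_0)-6\psi'^2 .$$

With $X=2(\mu+\lambda y-\rho_0)+6T$, Eq. (22) gives

$$F_y=2\lambda\rho+\sigma X,\qquad F_{yy}=\sigma(10\lambda-6\sigma)+\tau X .$$

By (15) and (20), $0<\rho\tau<\sigma^2$. Wherever $F_y\ge0$ we thus have $\tau X\ge-2\lambda\sigma$, and so $F_{yy}\ge\sigma(8\lambda-6\sigma)>0$.

Consequently, for $b\ge0$, every critical point of $F-by$ as a function of $y$ is a strict minimum. Such a function does not show $(-,+,-)$, whatever constant is added to it. By (8) and the sign rule, for every $a>0$ and every $\rho_0$,

$$a(\rho-\rho_0)+u\quad\text{and}\quad a(\rho-\rho_0)-v\quad\text{do not show }(-,+,-).\tag{27}$$

Neither function vanishes on an interval, since its image under $L$ does not.

*(i) $U$ is a convex function of $r$.* All its chords have negative slope. If $U$ exceeded a chord somewhere, subtracting a slightly raised chord would produce the pattern forbidden by (27). As $U$ is also strictly decreasing, $\zeta>0$.

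*(ii) Comparison of $\Phi$ with an explicit function.* Let

$$\Phi_0(x)=\int_0^x\frac{r-\ell}{r}\,dx',$$

which is positive inside the cell and vanishes at both ends. Given an interior point $x_*$, choose $a>0$ such that $a\Phi_0(x_*)=\Phi(x_*)$.

The derivative of $a\Phi_0-\Phi$ is $1/\rho$ times a function of the second type in (27). It has zero integral on each side of $x_*$, and so takes both signs on each side. By (27) it cannot show $(-,+)$ on the left or $(+,-)$ on the right. Hence

$$\Phi\le a\Phi_0\ \text{ on }[0,x_*],\qquad \Phi\ge a\Phi_0\ \text{ on }[x_*,\pi].\tag{28}$$

*(iii) $h$ lies below its tangent at $r=1$.* For $0<\eta\le1$ and any constant $a$,

$$L\Big(\frac{h-\eta}{\rho}-a\Big)=2\rho(\Theta-a),\qquad \Theta=\frac{1-\eta}{\rho}+\frac{\eta\Pi}{\rho^3}.$$

With $\Lambda=\lambda/\sigma-3\Pi/\rho^2$, Eq. (22) gives

$$\Theta_y=\frac{\sigma}{\rho^2}(\eta\Lambda-1),\qquad \rho\Lambda_y=-\frac{\lambda\rho\tau}{\sigma^2}-\lambda+3\sigma-2\sigma\Lambda .$$

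At a critical point of $\Theta$ we have $\Lambda\ge1$, and hence $\Lambda_y<0$ by (20). Every critical point is thus a strict maximum, and $\Theta-a$ does not show $(+,-,+)$. By the sign rule, $(h-\eta)/r$ cannot first fall and then rise.

The $r$-derivative of $(h-\eta)/r$ is $(\eta-Z)/r^2$. Since $\eta\in(0,1]$ is arbitrary, $\min(Z,1)$ is nondecreasing in $r$.

Put $\theta=h_r(1)$, so that $h(1)=\zeta+\theta$. On $r\le1$ we have $Z\le\zeta<1$, so $-rh_{rr}=Z_r\ge0$. On $r\ge1$ we have $Z\ge\zeta$, so $(h-\zeta)/r$ is nonincreasing and $h_r=(h-Z)/r\le(h-\zeta)/r\le\theta$. Altogether,

$$h_r\ge\theta\ \ (r\le1),\qquad h_r\le\theta\ \ (r\ge1),\qquad h\le\zeta+\theta r .\tag{29}$$

### D. Sign of the derivative

Write $t=1-r$, $h(1)=1+\zeta\alpha$ and $G=6h(1)-4$. Averaging the last inequality in (29) with weight $\rho$ gives $\alpha\ge0$. Convexity gives $U\ge U(1)+\zeta t$, and averaging this with weight $\rho^2$ gives $\alpha\le S$, because $\langle U\rangle_2=1$. By (17) and (21),

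$$0\le\alpha\le S<\tfrac14,\qquad \tfrac35\le\theta=1-\zeta(1-\alpha)\le1,\qquad G=2+6\zeta\alpha\le2.6 .\tag{30}$$

Equation (29) also gives $6h-4\le G-6\theta t$. We claim that everywhere

$$(6h-4)h_r\le\theta(G-6\theta t)+\frac{\zeta G^2}{12\theta}.\tag{31}$$

For $1\le r\le2$ we have $h\ge r(1+\zeta t)=1+(r-1)(1-\zeta r)\ge1$ and $h_r\le\theta$. For $r<1$ with $h\le2/3$ we have $h_r\ge\theta$. In both cases $(6h-4)h_r\le(6h-4)\theta$, and (31) follows.

There remains the case $r<1$, $h>2/3$. Here it suffices to show that

$$(G-6\theta t)(h_r-\theta)\le\zeta G^2/12\theta .$$

Convexity of $U$ and (29) give

$$U_r\le-\frac{U-U(1)}{t},\qquad \zeta t\le U-U(1)\le\frac{\zeta t}{r}.$$

Hence $h_r=U+rU_r\le U(1)+[U-U(1)](1-r/t)$. According to the sign of $1-r/t$, this yields

$$h_r-\theta\le2\zeta t\quad(r\ge\tfrac12),\qquad h_r-\theta\le\zeta t/r\quad(r\le\tfrac12).$$

In the first range we use $2t(G-6\theta t)\le G^2/12\theta$. In the second, the function $(G-6\theta t)t/r$ has $r$-derivative

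$$(4-6\zeta)/r^2-6\theta\ge6.4-6>0 .$$

It is therefore largest at $r=1/2$, where the first bound applies. This proves (31).

Next, $2S\ge5\zeta\alpha$ by (21) and (30). Thus

$$\theta G+\frac{\zeta G^2}{12\theta}-2\theta^2S\le2+\zeta\Big[-2+\alpha(2+6\theta-5\theta^2)+\frac{G^2}{12\theta}\Big]<2 ,$$

because the last two terms in the bracket are at most $0.95$ and $0.94$. Combining this with (19) and (31), we obtain the linear bound

$$K>6\theta^2(r_*-r),\qquad r_*=1-S/3 .\tag{32}$$

For the weight $\Phi_0$, an integration by parts and (17) give

$$\big\langle\Phi_0\,r|r'|\,(r_*-r)\big\rangle=\frac{\langle r\rangle}{6}\big[1-\ell-S(3-\ell)\big]>\frac{\langle r\rangle}{24}(1-\ell)^3>0 .\tag{33}$$

In particular $r_{\min}<r_*<1<r_{\max}$, so $r=r_*$ at an interior point $x_*$. With this choice of $x_*$, Eq. (28) says that $(\Phi-a\Phi_0)(r_*-r)\ge0$. Using (13), (32) and (33),

$$\big\langle\Phi\,r|r'|\,K\big\rangle>6\theta^2\big\langle\Phi\,r|r'|\,(r_*-r)\big\rangle\ge6\theta^2a\,\big\langle\Phi_0\,r|r'|\,(r_*-r)\big\rangle>0 .$$

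By (18), **this proves (5) at all depths for $gn\le E_R/2$**.

### E. Deep lattices at arbitrary coupling

The coupling entered the proof only through (20) and (21). We now verify these conditions for $\nu>1/8$ and small $\nu\lambda^{-1/4}$. All implied constants below are absolute.

A trial state of width $\lambda^{-1/4}$ has energy per particle $O(\lambda^{1/2}+\nu\lambda^{1/4})=O(\lambda^{1/2})$, measured from the bottom of the well. This bounds the potential energy $\lambda\langle1-y\rangle_1$ of the ground state, so that $\langle x^2\rangle_1=O(\lambda^{-1/2})$.

It follows that $J\le\pi\nu\langle x\rangle_1=O(\nu\lambda^{-1/4})$, and the same estimate holds at all smaller densities. Thus $J\le1/2$ along the path from $1/8$ to $\nu$ at fixed $\lambda$, and (20) persists.

At least three quarters of the atoms lie in $x\le2\langle x^2\rangle_1^{1/2}$. The Cauchy–Schwarz inequality then gives $\nu/\bar\rho=O(\lambda^{-1/4})$, and hence $x_1\le\pi\nu/\bar\rho=O(\lambda^{-1/4})$. By (25) and (26),

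$$\zeta\le3\pi\nu\tan(x_1/2)=O(\nu\lambda^{-1/4}).$$

So (21) also holds, and (5) follows for $s\ge C(gn/E_R)^4$.

## V. Summary

We have proved that, in Gross-Pitaevskii theory, the velocity of sound in a sinusoidal 1D lattice decreases strictly with the depth for all $gn\le E_R/2$. This establishes at every depth the behaviour found numerically in Ref. [1]. The proof rests on the identity (18) and on the shape of the density as a function of $\cos(2\pi z/d)$: the density is convex, while its logarithm is concave.

Several results hold at every repulsive coupling. The effective mass grows with the depth and falls with the interaction. Sound is always slower than in the uniform gas. The inverse compressibility is bounded in terms of the effective mass alone, by a function that grows like $gn\sqrt{(\pi/2)\ln(m^*/m)}$ in deep lattices. The last two statements extend to all potentials that are convex and decreasing in $\cos(2\pi z/d)$.

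For $gn>E_R/2$ the monotonicity of $c$ at intermediate depths remains unproved. Equation (18) is exact there too, but the estimates (20) and (21) would have to be replaced.
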